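\documentclass[10pt]{amsart}
\usepackage{amssymb,xypic}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\widehat X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hol}{hol}

\title{A string bracket for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Goldman bracket, K3 surface, Rational curves, Moduli of sheaves, Coadjoint orbits}

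\begin{document}

\begin{abstract}
We attach to every complex projective K3 surface a Lie algebra of loops made of rational curves, and represent it by Hamiltonian functions on open subsets of Mukai's moduli spaces, in all ranks at once. On transverse loops the bracket is given by Goldman's formula, with the intersection signs replaced by values of the holomorphic Poisson bivector. The moduli spaces of slope stable bundles which are trivial on the chosen curves are identified with open pieces of coadjoint orbits. Conversely, an irreducible formal bundle along these curves lies on a finite dimensional orbit exactly when its projectivization extends to the surface.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Goldman \cite{Go} showed that, on the moduli space of flat bundles over an oriented surface, the Poisson bracket of the holonomy traces of two loops is a signed sum over their intersection points. The formula is the same in every rank, and defines a Lie algebra of loops. Chas and Sullivan \cite{CS} extended this Lie algebra to all closed oriented manifolds. The corresponding extension of Goldman's theorem is due to Abbaspour and Zeinalian \cite{AZ}, and Abbaspour, Tradler and Zeinalian \cite{ATZ} proved a version of it for the negative cyclic cohomology of an algebra with a trace.

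One of the stated aims of \cite{ATZ} is a string topology for holomorphic bundles. The basic case is a K3 surface $S$, where a holomorphic symplectic form $\Omega$ plays the part of the orientation, and the moduli spaces of stable sheaves are symplectic by a theorem of Mukai \cite{Mu}. Khesin and Rosly \cite{KR} developed this analogy, and asked what should replace a loop and its monodromy. The algebraic brackets of \cite{ATZ}, and their chain level counterparts for Calabi-Yau categories \cite{BR}, apply to $S$, but they come with no loops and no intersection formula. Moreover, a nonconstant Hamiltonian on a projective moduli space must have poles. The purpose of this paper is to construct the loops, their bracket, and their Hamiltonians.

By the theorem of Bogomolov and Mumford, every ample linear system on a complex projective K3 surface contains a divisor $H$ all of whose components are rational; see \cite{MM} and \cite[Chapter 13]{Hu}. Fix such an $H$, and let $C_0$ be its support. A \emph{loop} in $C_0$ is a cyclic sequence of maps $\PP^1\to C_0$, each normalizing a component, such that $\infty$ on one copy of $\PP^1$ and $0$ on the next have the same image. Loops represent the set $\hat\pi$ of conjugacy classes of the free group $\pi_1(C_0)$. Call a torsion free sheaf on $S$ \emph{admissible} if it is locally free along $C_0$ and trivial on the normalization of each component. Its global sections on each $\PP^1$ then give a parallel transport, so it has a holonomy around a loop $\alpha$. The trace of this holonomy is the Wilson loop $W_\alpha$.

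Let $\M$ be the moduli space of stable admissible sheaves, of all ranks and Chern classes. For general $H$ it is dense in each of Mukai's moduli spaces with $c_1=0$ and $c_2>r\geq 2$, where $r$ is the rank. We enlarge $\C\hat\pi$ to a space $\g$ of loops with insertions, which also record derivatives of the gluing at the points where the curves meet. Taking traces gives a commutative diagram,
\[
\xymatrix{\g \ar[rr]^{\rho} & & \OO(\M)\\ & \C\hat\pi \ar[ul] \ar[ur]_{W} & }
\]

\begin{thm}\label{main}
There is a Lie bracket on $\g$ for which $\rho:\g\to\OO(\M)$ is a map of Lie algebras. The map $\rho$ is injective on $\C\hat\pi$.
\end{thm}

For transverse loops, this bracket is a holomorphic form of Goldman's.

\begin{thm}\label{goldman}
Let $\alpha$ and $\beta$ be loops in two subcurves of $C_0$ which meet only at ordinary double points of $C_0$. Then
\[
\{\alpha,\beta\}=\sum_{p\in\alpha\cap\beta}\frac{1}{\Omega_p(z\partial_z,\,w\partial_w)}\;\alpha_p\beta_p .
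\]
Here $z$ and $w$ are the coordinates on the copies of $\PP^1$ in $\alpha$ and $\beta$ that cross at $p$, and $\alpha_p\beta_p$ is the product of the two loops based at $p$.
\end{thm}

The Lie algebra $\g$ is large enough to recover the moduli spaces. The \emph{dimension of the coadjoint orbit} of $\chi\in\g^*$ means the dimension of $\g\cdot\chi$, that is, the rank of the form $\chi(\{\cdot,\cdot\})$. An admissible bundle $\E$ which is defined only on the formal neighborhood of the curve still gives a functional $\chi_\E\in\g^*$. We call $\E$ \emph{irreducible} if it has no admissible subbundle other than $0$ and $\E$. Formal bundles depend on infinitely many parameters, and the bracket singles out those that come from $S$.

\begin{thm}\label{orbits}
Let $\M^\mu\subset\M$ be the open set of slope stable vector bundles.
\begin{enumerate}
\item The map $\M^\mu\to\g^*$, $E\mapsto\chi_E$, is injective, and its differential at $E$ is an isomorphism onto $\g\cdot\chi_E$.
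\item Let $\E$ be an irreducible admissible formal bundle. The coadjoint orbit of $\chi_\E$ is finite dimensional if and only if $\End\E$ extends to an Azumaya algebra $\B$ on $S$. Its dimension is then $h^1(S,\B)$.
\end{enumerate}
\end{thm}

On a very general K3 surface, and for a large enough curve, the plain Wilson loops already separate the points of a given moduli space; see Corollary \ref{plain}.

Several of our ingredients come from elsewhere. Wilson loops around cycles of lines were introduced in twistor theory by Mason and Skinner \cite{MS}, and their variation is computed in \cite{BS}; see also \cite{BK} for parallel transport along rational curves. The description of bundles by gauge theory on a graph follows Fock and Rosly \cite{FR}. Computing in a free algebra, in order to treat all ranks together, is the method of Kontsevich \cite{Ko} and Van den Bergh \cite{VdB}. Theorem \ref{orbits}(1) is modelled on the realization of quiver varieties as coadjoint orbits by Ginzburg \cite{Gi} and by Bocklandt and Le Bruyn \cite{BL}. For sheaves supported on curves in certain Poisson surfaces, an explicit form of the bracket was found by Hurtubise and Markman \cite{HM}.

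We note the scope of the results. Admissibility forces $c_1$ to be orthogonal to the components of $C_0$. For loops with a common component we give a finite procedure for the bracket, but no closed formula. As in \cite{Gi,BL}, orbits are understood infinitesimally. Finally, the intersection formula holds on any projective Poisson surface, and this is the subject of Section \ref{poisson}.

\textbf{Notation:} We work over $\C$. Stability refers to $H$, and means Gieseker stability unless slope stability is specified. For a bundle $V$, we write $V(*C)$ for the sheaf of sections with poles of any order along $C$.

\section{The Lie algebra $\g$}\label{algebra}

In this section we describe formal bundles by matrices on the edges of a graph, and use this to define $\g$ and its bracket. Antisymmetry and the Jacobi identity are postponed to Section \ref{map}.

Let $b:X\to S$ be the minimal sequence of blow-ups for which the reduced curve $C=b^{-1}(C_0)$ has simple normal crossings. Its components $C_i$ are smooth and rational. The divisor $K$ of $\Omega$ on $X$ is effective and exceptional. The numbers $n_i=-C_i^2$ are positive: this is clear for the exceptional curves, and $C_i^2=-2-K\cdot C_i\leq -2$ for the others. Subtracting an exceptional divisor from a large multiple of $b^*H$, we obtain an ample divisor $D=\sum d_iC_i$ with all $d_i>0$.

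The dual graph $\Gamma$ of $C$ is connected, and $\pi_1(\Gamma)=\pi_1(C)=\pi_1(C_0)$. At each node $p$ we order the two components as $p_+,p_-$, and choose local coordinates with $C_{p_+}=\{y=0\}$ and $C_{p_-}=\{x=0\}$.

By a formal bundle we mean a vector bundle on the completion $\X$ of $X$ along $C$. Cohomology on $\X$ is the inverse limit of the cohomology on the schemes $mD$. If $F$ is a vector bundle on $X$, then $H^q(X,F(-mD))=0$ for $q\le 1$ and $m\gg0$. Hence
\begin{equation}\label{lef}
H^0(X,F)=H^0(\X,\widehat F),\qquad H^1(X,F)\hookrightarrow H^1(\X,\widehat F).
\end{equation}

\begin{defn}\label{gluing}
A formal bundle $\E$ is \emph{admissible} if it is trivial on every $C_i$. For $Y=mD$, put $Y_i=md_iC_i$, and let $Y_p$ be the part of $Y_{p_+}\cap Y_{p_-}$ supported at $p$. There is an exact sequence
\begin{equation}\label{MV}
0\to\OO_Y\to\bigoplus_i\OO_{Y_i}\to\bigoplus_p\OO_{Y_p}\to0,
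\end{equation}
whose last map is $(\phi_i)\mapsto(\phi_{p_+}-\phi_{p_-})$. The sheaf $\OO_{Y_i}$ is filtered by order of vanishing along $C_i$, with quotients $\OO_{\PP^1}(kn_i)$, $k\ge0$. Thus $H^1(Y_i,\OO)=0$, and a frame of $\E$ on $C_i$ extends compatibly to $Y_i$ for all $m$. The ring $R_i=\varprojlim H^0(Y_i,\OO)$ has graded pieces $\mathrm{gr}^kR_i=H^0(\PP^1,\OO(kn_i))$.

Comparing frames at $p$ gives a matrix $g_p\in\GL_r(\C[[x,y]])$, which converts coordinates on the side $p_-$ into coordinates on the side $p_+$. We call $g=(g_p)$ a \emph{gluing datum}. By Milnor patching \cite[\S2]{Mi}, every gluing datum defines an admissible bundle. Two data define isomorphic bundles exactly when they differ by the action
\[
(s\cdot g)_p=s_{p_+}\,g_p\,s_{p_-}^{-1}
\]
of the \emph{gauge group} $G=\prod_i\GL_r(R_i)$.
\end{defn}

\begin{defn}\label{defg}
Let $\Lambda$ be the free associative algebra on letters $g_{p,kl}$, $k,l\geq0$, with the $g_{p,00}$ inverted, and put $g_p=\sum g_{p,kl}x^ky^l$. A gluing datum of rank $r$ is the same as a homomorphism $\Lambda\to M_r(\C)$. Taking the trace, an element $f\in HC_0(\Lambda)=\Lambda/[\Lambda,\Lambda]$ becomes a function on the gluing data of every rank. We set
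\[
\g=\{f\in HC_0(\Lambda)\mid f(s\cdot g)=f(g)\text{ for all } r,\ s,\ g\},
\]
and write $\chi_\E(f)=f(g)$ if $g$ is a gluing datum for $\E$. A closed path in $\Gamma$ gives a cyclic word in the $g_{p,00}^{\pm1}$, whose value is the Wilson loop. In this way $\C\hat\pi\subset\g$.

The algebra $\Lambda$ has a basis of reduced words in a free group, and $HC_0(\Lambda)$ has a basis of cyclically reduced cyclic words. The finite quotients of a free group separate its elements and its conjugacy classes. Therefore an element of $\Lambda$, or of $HC_0(\Lambda)$, is zero if it vanishes on all gluing data.
\end{defn}

The following normal form supplies all elements of $\g$. Let $Q$ be the quiver on the vertices of $\Gamma$ which has, for each node $p$, arrows $g_{p,kl}$ from $p_-$ to $p_+$ and an arrow $g_{p,00}^{-1}$ from $p_+$ to $p_-$. For $s\in G$, let $\bar s_i=s_i|_{C_i}\in\GL_r(\C)$.

\begin{prop}\label{normal}
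There are series $\hat g_p=\sum\hat g_{p,kl}x^ky^l\in\Lambda[[x,y]]$, with $\hat g_{p,00}=g_{p,00}$, such that for every gluing datum $g$, the datum $\hat g$ is gauge equivalent to $g$, and $\widehat{s\cdot g}=\bar s\cdot\hat g$. The space $\g$ is spanned by the closed paths of $Q$, evaluated at $\hat g$.
\end{prop}

\begin{proof}
Give the pair $(i,k)$, $k\ge1$, the weight $k/d_i$. Let $p$ be a node on $C_i$, and let $C_j$ be the other component through $p$. Rename the coordinates $u,v$, so that $C_i=\{v=0\}$. Let $\gamma=g_p^{\pm1}$ be the matrix which transforms as $\gamma\mapsto s_i\gamma s_j^{-1}$, and put $e_p=\lceil kd_j/d_i\rceil$. Take the coefficient of $v^k$ in $\gamma(u,v)\gamma(u,0)^{-1}$, modulo $u^{e_p}$. As $p$ varies, these coefficients form an element
\[
c_{ik}(g)\in M_r(\C)\otimes J_{ik},\qquad J_{ik}=\bigoplus_{p\in C_i}\C[u]/(u^{e_p}).
\]
The inequality $D\cdot C_i>0$ gives $\sum_pe_p>kn_i$. Hence the Taylor expansion map $\tau_{ik}:\mathrm{gr}^kR_i\to J_{ik}$ is injective. Fix a linear left inverse $\lambda_{ik}$ of it, and call $g$ \emph{normal} if $\lambda_{ik}c_{ik}(g)=0$ for all $(i,k)$.

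For $w>0$, let $G^w\subset G$ consist of those $s$ for which each $s_i-1$ vanishes to order at least $wd_i$ along $C_i$. Suppose $s\in G^w$ and $k/d_i\le w$. Then $s_j\equiv1$ modulo $u^{e_p}$, so $\gamma(u,v)\gamma(u,0)^{-1}$ is multiplied on the left by $s_i$, modulo $u^{e_p}$. It follows that
\begin{equation}\label{shift}
c_{ik}(s\cdot g)=
\begin{cases}c_{ik}(g)&\text{if } k/d_i<w,\\ c_{ik}(g)+\tau_{ik}(s_i-1)&\text{if } k/d_i=w.\end{cases}
\end{equation}
Go through the weights $w$ in increasing order. At each step act by the element of $G^w$ with $s_i=1$ if $wd_i$ is not an integer, and with $1-s_i$ a lift of $\lambda_{ik}c_{ik}$ if $wd_i=k$. The lifts are taken by fixed linear maps $\mathrm{gr}^kR_i\to R_i$. By \eqref{shift}, the process converges to a normal datum $\hat g$. It uses only ring operations and fixed linear maps, so it can be carried out over any coefficient algebra, and in particular over $\Lambda$.

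If $g$ and $s\cdot g$ are normal and $\bar s=1$, then $s=1$. Otherwise \eqref{shift} would fail for the largest $w$ with $s\in G^w$. Constant gauge transformations conjugate $c_{ik}$, and so preserve normality. These two facts give $\widehat{s\cdot g}=\bar s\cdot\hat g$. In particular, closed paths evaluated at $\hat g$ lie in $\g$.

Conversely, let $f\in\g$. Adjoin free invertible letters $t_i$, and substitute $t_{p_+}g_{p,kl}t_{p_-}^{-1}$ for $g_{p,kl}$. This does not change the values of $f$, so it does not change $f$. Distinct cyclic words remain distinct, as one sees by putting $t_i=1$, and the $t_i$ cancel from a word only if it is a closed path. Thus $f$ is a combination of closed paths, and $f(g)=f(\hat g)$.
\end{proof}

To define the bracket we have to divide by $\Omega$. The next lemma shows that its zeros on $X$ cause no difficulty.

\begin{lem}\label{null}
The sheaf $\OO_X(K)/\OO_X$ has a finite filtration with quotients $\OO_{C_i}(-1)$. Consequently, $V(K)/V$ has no cohomology if $V$ is admissible.
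\end{lem}

\begin{proof}
We use induction on the number of blow-ups. Let $\beta$ blow up one more point, with exceptional curve $L$, so that $K'=\beta^*K+L$. Then $\OO(K')/\beta^*\OO(K)=\OO_L(-1)$. The higher derived pullbacks of $\OO_{C_i}(-1)$ vanish, so $\beta^*\OO(K)/\OO$ is filtered by the sheaves $\beta^*\OO_{C_i}(-1)$. If the point lies on $C_i$, this is a line bundle of degrees $(-1,0)$ on the union of the strict transform $C_i'$ and $L$. It is therefore an extension of $\OO_{C_i'}(-1)$ by $\OO_L(-1)$.
\end{proof}

\begin{defn}\label{bracket}
Let $\E$ be admissible, and $V=\End\E$. By \eqref{MV}, $H^1(Y,V)$ is the quotient of $\bigoplus_pV|_{Y_p}$ by the infinitesimal gauge transformations. Here a family $a=(a_p)$, written in the frames on the sides $p_+$, corresponds to the variation $(1+\epsilon a_p)g_p$. The dual space is $H^0(Y,V\otimes\omega_Y)$, where $\omega_Y=\omega_X(Y)/\omega_X$, and Serre duality reads
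\begin{equation}\label{pairing}
\langle\eta,a\rangle=\sum_p\Res_p\tr(\eta\, a_p).
\end{equation}
Here $\Res_p$ is the coefficient of $dx\wedge dy/xy$. Indeed, the coboundary of \eqref{MV}, followed by $H^1(Y,\omega_Y)\to H^2(X,\omega_X)$, sends a form with poles on $xy=0$ to the class at $p$ which it represents on the cover $\{x\ne0\},\{y\neq0\}$. The trace of this class is the residue.

By Lemma \ref{null}, multiplication by $\Omega$ gives an isomorphism
\begin{equation}\label{divide}
H^0\big(V(K+Y)/V\big)\cong H^0(Y,V\otimes\omega_Y).
\end{equation}
Passing to the limit, the space $T_\E=H^1(\X,V)$ is the full dual of the space of polar parts $P_\E=H^0(V(*C)/V)$. Let
\[
\delta:P_\E\to T_\E
\]
be the connecting homomorphism. An element $f\in\g$ involves finitely many letters and is gauge invariant. Its derivative is therefore a functional on $H^1(Y,V)$ for large $Y$, and thus an element $df\in P_\E$. We define
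\begin{equation}\label{formula}
\{f,h\}(\E)=\langle dh,\delta\,df\rangle .
\end{equation}
The conventions for $\delta$ and for Serre duality affect \eqref{formula} only by an overall sign, which we fix in Section \ref{comparison}.
\end{defn}

\begin{prop}\label{closure}
The function \eqref{formula} is given, in all ranks, by a unique element of $\g$.
\end{prop}

\begin{proof}
Uniqueness was noted in Definition \ref{defg}, and gauge invariance holds because \eqref{formula} depends only on $\E$. For existence we repeat the construction over $\Lambda$.

Glue the sheaves $\Lambda\otimes\OO_{Y_i}$ by conjugation with the universal series $g_p$. By \cite[\S2]{Mi}, which applies to projective modules of any rank, the result is a flat $\OO_Y$-module $V_\Lambda$ that restricts to $\Lambda\otimes\OO_{Y_i}$ on $Y_i$. These sheaves are compatible as $Y$ grows. Each gluing datum gives an $\OO$-linear specialization map $V_\Lambda\to V$.

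Take $Y$ large for $f$. Differentiating cyclic words, we write the derivative of $f$ along $a$ as $\sum_p\Res_p\tr(\xi_pa_p)$, with $\xi_p=\xi_p(f)\in\Lambda\otimes\omega_Y|_{Y_p}$. We claim that the $\xi_p$ are the restrictions of a global section of $V_\Lambda\otimes\omega_Y$. Fix $i$, and form the family with entries $\xi_p$ when $p_+=i$, and $g_p^{-1}\xi_pg_p$ when $p_-=i$. We need its image in $\Lambda\otimes N_i$ to vanish, where
\[
N_i=\operatorname{coker}\Big(H^0(Y_i,\omega_Y|_{Y_i})\to\bigoplus_{p\in C_i}\omega_Y|_{Y_p}\Big).
\]
After any specialization, the section representing $df$ restricts to the $\xi_p$, since the residue pairing on $Y_p$ is perfect. So the image vanishes on all gluing data, and is zero. This proves the claim.

By flatness, Lemma \ref{null} and \eqref{divide} hold for $V_\Lambda$. We obtain a polar part $\nu\in H^0(V_\Lambda(K+Y)/V_\Lambda)$ which specializes to $df$. Take $Y'$ large for $h$. By \eqref{MV}, the class $\delta\nu\in H^1(Y',V_\Lambda)$ is represented by elements $a_p\in\Lambda\otimes\OO_{Y'_p}$. Connecting homomorphisms commute with specialization, so the class of $\sum_p\Res_p(\xi_p(h)\,a_p)\in\Lambda$ has the required values.
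\end{proof}

\section{Admissible sheaves}\label{sheaves}

We now turn to sheaves on $S$, and show that the admissible ones are plentiful. Recall that the moduli space of stable sheaves on $S$ is smooth, with tangent spaces $\Ext^1(E,E)$, and that
\[
\sigma(a,a')=\int_S\tr(a\circ a')\wedge\Omega
\]
is a closed nondegenerate $2$-form on it; see \cite{Mu} and \cite[Theorem 10.4.3]{HL}.

\begin{defn}
Admissibility is an open condition, so $\M$ is an open subset of this moduli space, and $\sigma$ makes $\OO(\M)$ a Poisson algebra. For $E\in\M$, the completion of $b^*E$ along $C$ is an admissible formal bundle $\widehat E$. Pullback by $b$ preserves the groups $\Ext^q(E,E)$, and we also write $E$ for $b^*E$.

Let $c>r\ge2$. Choose a set $Z$ of $c$ points of $S\setminus C_0$, and for each point a hyperplane in $\C^r$, these being in general position. Let $E_Z\subset\OO_S^r$ be the sheaf of sections whose value at each point of $Z$ lies in the chosen hyperplane.
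\end{defn}

\begin{prop}\label{dense}
The sheaf $E_Z$ lies in $\M$. If $H$ is general for the Mukai vector $v=(r,0,r-c)$, as it always is in Picard rank one, then $\M$ contains a dense open subset of the moduli space $M_v$ of semistable sheaves with rank $r$, $c_1=0$ and $c_2=c$.
\end{prop}

\begin{proof}
Clearly $E_Z$ is admissible, and its subsheaves have degree at most zero. A saturated subsheaf of degree zero and rank $0<k<r$ is $E_Z\cap(U\otimes\OO_S)$ for a subspace $U\subset\C^r$. At most $r-k$ of the hyperplanes contain $U$. So its colength in $U\otimes\OO_S$ is at least $c-(r-k)>ck/r$, which proves stability. Finally, $v^2=2r(c-r)>0$, and $M_v$ is irreducible when $v$ has positive rank and positive square and $H$ is $v$-general \cite{KLS}.
\end{proof}

\begin{lem}\label{dominant}
Fix $r\ge2$ and $Y=mD$. The gluing data of determinant one of the sheaves in $\M$ are Zariski dense in $\prod_p\SL_r(\OO_{Y_p})$.
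\end{lem}

\begin{proof}
A section of $M_r(\C)\otimes\OO_X(K+Y)$ which is not scalar fails to preserve a general hyperplane at a general point. The space of sections is finite dimensional. So for $Z$ large and general, the trace free part of $\Hom(E,E(K+Y))$ vanishes, where $E=E_Z$. By Serre duality on $X$, so does the trace free part of $\Ext^2(E,E(-Y))$. Hence the trace free part of $\Ext^1(E,E)$ maps onto $H^1(Y,\End_0E)$.

Let $U$ be an \'etale neighborhood of $E$ in $\M$ with a universal family. After shrinking $U$, the family has trivial determinant. Since $H^1(Y_i,E)=0$, we may also assume that it has frames on each $Y_i\times U$, and we rescale these to have determinant one. We obtain a map
\[
U\times\prod_i\SL_r\big(H^0(Y_i,\OO)\big)\to\prod_p\SL_r(\OO_{Y_p}).
\]
We have just shown that its differential is onto at $(E,1)$. The target is smooth and irreducible, so the map is dominant.
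\end{proof}

\section{The induced Lie map}\label{map}

In this section we compare \eqref{formula} with the Poisson bracket on $\M$, and deduce from the comparison that $\g$ is a Lie algebra.

\begin{defn}
For $f\in\g$ and $E\in\M$, put $\rho(f)(E)=\chi_E(f)=f(\widehat E)$. As in the last proof, frames on the $Y_i$ exist \'etale locally in families. Thus $\rho(f)$ is a regular function.
\end{defn}

\begin{lem}\label{mukai}
After rescaling $\sigma$ by a universal nonzero constant, $\rho(\{f,h\})=\{\rho(f),\rho(h)\}$.
\end{lem}

\begin{proof}
Let $\iota:\Ext^1(E,E)\to T_{\widehat E}$ be restriction, and let $\partial:P_{\widehat E}\to\Ext^1(E,E)$ be the connecting homomorphism of
\[
0\to E\to E(*C)\to E(*C)/E\to0
\]
on $X$. Then $\delta=\iota\partial$. The trace on $H^1(Y,\omega_Y)$ is the connecting map to $H^2(X,\omega_X)$, and connecting maps commute with products. Therefore, up to a universal constant,
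\[
d\rho(f)(a)=\langle df,\iota a\rangle=\sigma(\partial\,df,a)\qquad\text{for } a\in\Ext^1(E,E).
\]
So $\partial\,df$ is the Hamiltonian vector field of $\rho(f)$. The derivative of $\rho(h)$ along it is $\langle dh,\iota\partial\,df\rangle$, which is \eqref{formula}.
\end{proof}

We can now complete the proof of the first theorem.

\begin{mainthm}
The bracket \eqref{formula} is a Lie bracket, and $\rho:\g\to\OO(\M)$ is a map of Lie algebras which is injective on $\C\hat\pi$.
\end{mainthm}

\begin{proof}
Suppose $\Phi\in\g$ and $\rho(\Phi)=0$. By Lemma \ref{dominant}, $\Phi$ vanishes on all gluing data of determinant one and rank at least two. Traces are additive under direct sums, so for every gluing datum $g$,
\begin{equation}\label{det}
\Phi(g)+\Phi(\det g^{-1})=\Phi(g\oplus\det g^{-1})=0 .
\end{equation}
Hence $\Phi=0$ if it also vanishes in rank one.

In rank one, $V=\OO_{\X}$, and $\delta$ factors through $H^1(X,\OO_X)=0$. Thus every bracket vanishes in rank one. Now let $\Phi$ be $\{f,h\}+\{h,f\}$, or the Jacobi expression of three elements of $\g$. It lies in $\g$ by Proposition \ref{closure}, and $\rho(\Phi)=0$ by Lemma \ref{mukai}, because $\sigma$ is symplectic. So $\Phi=0$, and $\g$ is a Lie algebra. By Lemma \ref{mukai} again, $\rho$ preserves the brackets.

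Finally, let $\Phi\in\C\hat\pi$ with $\rho(\Phi)=0$. Then $\Phi$ vanishes on all representations of $\pi_1(\Gamma)$ in $\SL_r(\C)$, $r\ge2$. A representation with finite image has a multiple of this kind. Since finite quotients separate conjugacy classes, $\Phi=0$.
\end{proof}

\section{Comparison with Goldman's bracket}\label{comparison}

We now evaluate the bracket on transverse loops. Represent a nontrivial loop $\alpha$ by a closed path in $\Gamma$ without backtracking. Each visit to a vertex $i$ enters and leaves $C_i$ at two distinct nodes. It determines, up to scale, a coordinate $z$ on $C_i$ which is $0$ at the entrance and $\infty$ at the exit. The visits to exceptional curves are contracted in $S$, and the others are the copies of $\PP^1$ from the introduction. Holonomy around $\alpha$, starting from this visit, is a constant section $\hol_\alpha$ of $V|_{C_i}$. The sum in Theorem \ref{goldman} has one term for each choice of a visit of $\alpha$, a visit of $\beta$, and a point where the two components meet.

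\begin{proof}[Proof of Theorem \ref{goldman}]
Identify $\omega_C=\omega_X(C)/\omega_X$ with the $1$-forms on the components which have at most simple poles, with opposite residues, at the nodes. On a branch $v=0$, the $1$-form $\theta$ corresponds to $\theta\wedge dv/v$. Put
\begin{equation}\label{eta}
\eta_\alpha=\sum_{\text{visits}}\hol_\alpha\,\frac{dz}{z}\ \in H^0(C,V\otimes\omega_C).
\end{equation}
The residues match, because the exit of one visit is the entrance of the next.

We claim that $\eta_\alpha$ represents the derivative of $W_\alpha$. A passage from $p_-$ to $p_+$ contributes a factor $g_p$ to the holonomy, and hence $\tr(a_p\hol_\alpha)$ to the derivative along $a$. A passage from $p_+$ to $p_-$ contributes $g_p^{-1}$, and hence $-\tr(a_p\hol_\alpha)$. The corresponding residues of $\eta_\alpha$ on $C_{p_+}$ are $\hol_\alpha$ and $-\hol_\alpha$. The claim follows from \eqref{pairing}.

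Let $A$ and $B$ be the reduced preimages in $X$ of the two subcurves. The points where the subcurves meet are not blown up. So $A$ and $B$ meet transversally, away from $K$ and from all entrances and exits. Each connected component of $K$ is contained in $A$ or disjoint from it. Applying Lemma \ref{null} to those contained in $A$, we see that the polar part $\nu=dW_\alpha$ is supported on $A$. Near $A\cap B$ it equals $\eta_\alpha/\Omega$.

Since $\eta_\beta\in H^0(B,V\otimes\omega_B)$, its pairing with $\delta\nu$ depends only on the restriction of $\delta\nu$ to $B$. Local lifts of $\nu$ have poles only along $A$. So this restriction is the coboundary, on the curve $B$, of the polar parts $\nu|_B$ at the points of $A\cap B$. By Serre duality on $B$,
\[
\{\alpha,\beta\}(\E)=\sum_{p\in A\cap B}\operatorname{res}_p\tr(\nu|_B\cdot\eta_\beta),
\]
up to a universal sign. We fix the sign in \eqref{formula} so that this holds as written.

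Near $p$, take coordinates with $A=\{y=0\}$, $B=\{x=0\}$, and $\Omega_p=dx\wedge dy$. A visit of $\alpha$ contributes $\hol_\alpha\cdot(\partial_x\log z)(p)/y$ to $\nu|_B$. A visit of $\beta$ contributes $\hol_\beta\cdot(\partial_y\log w)\,dy$ to $\eta_\beta$. The residue of the trace of their product is
\[
(\partial_x\log z)(p)\,(\partial_y\log w)(p)\,\tr(\hol_\alpha\hol_\beta)
=\frac{W_{\alpha_p\beta_p}}{\Omega_p(z\partial_z,w\partial_w)}.
\]
The two sides of the theorem thus agree on all gluing data, and so are equal in $\g$.
\end{proof}

\begin{exam}
For general linear forms $\ell_j$, the quartic $x_0x_1x_2x_3=\ell_1\ell_2\ell_3\ell_4$ is smooth. Its sixteen lines $x_i=\ell_j=0$ form an ample curve $C_0$ with normal crossings. Let $\alpha$ and $\beta$ be the triangles $\ell_1\ell_2\ell_3=0$ in the planes $x_0=0$ and $x_1=0$. They meet in three points, and $\{\alpha,\beta\}$ is a combination of three distinct loops with nonzero coefficients. By Theorem \ref{main}, the functions $W_\alpha$ and $W_\beta$ do not Poisson commute on $\M$. The three coefficients add up to zero, since brackets vanish in rank one.
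\end{exam}

\section{Coadjoint orbits}\label{coadjoint}

In this section we prove Theorem \ref{orbits}. The first step is to show that $\g$ provides coordinates at an irreducible formal bundle.

\begin{lem}\label{separate}
Let $\E$ and $\E'$ be irreducible. If $\chi_\E=\chi_{\E'}$, then $\E\cong\E'$. Moreover, every element of $P_\E$ is $df$ for some $f\in\g$.
\end{lem}

\begin{proof}
The normal form $\hat g$ of $\E$ defines a representation $\psi$ of the path algebra $\C Q$ on $N=\bigoplus_i\C^r$. A subrepresentation has the same dimension at all vertices, since $\Gamma$ is connected and the $g_{p,00}^{\pm1}$ are arrows. It makes $\hat g$ block triangular, and so defines an admissible subbundle. Thus $\psi$ is simple. By Proposition \ref{normal}, $\chi_\E$ determines the character of $\psi$. It therefore determines $\psi$, and with it $\E$.

For the second claim, it suffices to show that a class $a\in T_\E$ which is killed by all $df$ is zero. The normal form of $(1+\epsilon a)g$ gives a representation $\psi+\epsilon\phi$ over the dual numbers. Here $\phi:\C Q\to\End N$ is a derivation which kills the vertex idempotents, and $\tr\phi=0$ by assumption. If $\psi(q)=0$, then
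\[
\tr\big(\phi(q)\psi(q')\big)=\tr\phi(qq')=0\qquad\text{for all } q'.
\]
By Burnside's theorem $\psi$ is onto, so $\phi(q)=0$. Hence $\phi$ descends to a derivation of $\End N$. This is inner, and is given by an element commuting with the idempotents. So the variation of $\hat g$ is a constant gauge transformation, and $a=0$.
\end{proof}

\begin{lem}\label{irreducible}
If $E\in\M^\mu$, then $\widehat E$ is irreducible.
\end{lem}

\begin{proof}
We use the following theorem \cite[(3.2)]{Sp}. If the complement of a closed subset of a smooth projective $n$-fold has cohomological dimension less than $n-1$, then every formal meromorphic function along the subset is rational. This applies to $C\subset X$, as $X\setminus C$ is affine.

Let $\mathcal F\subset\widehat E$ be a nonzero proper admissible subbundle. In a rational frame of $E$, the ratios of the Pl\"ucker coordinates of $\mathcal F$ are formal meromorphic functions, hence rational. They define a saturated subsheaf $F\subset b^*E$. Both $\widehat F$ and $\mathcal F$ are saturated, and they agree over the fraction fields of the local rings of $\X$, so they are equal. Thus $c_1(F)\cdot C_i=0$ for all $i$, and $c_1(F)\cdot b^*H=0$. Since $E$ also has degree zero, $b_*F$ contradicts slope stability.
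\end{proof}

The remaining step is an algebraization criterion. It may be compared with Kronecker's theorem that a power series is rational exactly when its Hankel matrix has finite rank.

\begin{prop}\label{kronecker}
Let $\E$ be admissible. Then $\delta:P_\E\to T_\E$ has finite rank if and only if $V=\End\E$ is the completion of $b^*\B$ for an Azumaya algebra $\B$ on $S$. In this case the rank is $h^1(S,\B)$.
\end{prop}

\begin{proof}
If $\B$ exists, then $\delta$ factors through $H^1(X,b^*\B)=H^1(S,\B)$. The first map is onto because $X\setminus C$ is affine, and the second is injective by \eqref{lef}.

Conversely, suppose that $\delta$ has finite rank. We first show that the restriction maps
\begin{equation}\label{restrict}
H^0(\X,V(mD))\to H^0\big(V(mD)/V\big)\to H^0\big(nD,V(mD)\big),\qquad m\geq n,
\end{equation}
have cokernels of dimension bounded independently of $m$ and $n$. The first cokernel embeds in the image of $\delta$. The second embeds in $H^1(V(lD)/V)$, where $l=m-n$. Since $V$ is self-dual, this space is dual to $H^0(lD,V(K))$, which has dimension at most
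\[
\sum_{k\geq0}h^0\big(D,V(K-kD)\big).
\]
The sum is finite, by duality and Serre vanishing on the Gorenstein curve $D$. Let $N$ bound the dimension of the cokernel of the composition \eqref{restrict}.

Let $V'\subset V$ be the sum of the images of all maps $\OO_{\X}(-mD)\to V$. Since $\X$ is noetherian, $V'$ is the image of one map $\phi:\widehat F\to V$, where $F$ is a finite sum of line bundles $\OO_X(-mD)$. Put $\mathcal R=V/V'$. For fixed $n$ and $m\gg0$, the map
\[
H^0(nD,V(mD))\to H^0(nD,\mathcal R(mD))
\]
is onto, and it kills the image of \eqref{restrict}. So the Hilbert polynomial of $\mathcal R|_{nD}$ is at most $N$. Thus $\mathcal R|_{nD}$ has length at most $N$ for every $n$, and by Nakayama's lemma $\mathcal R$ has finite length.

It follows that $\phi^\vee$ is injective. Also $(V')^{\vee\vee}=V$, since the local rings of $\X$ at closed points are regular of dimension two. The composition
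\[
\widehat F\stackrel{\phi}{\longrightarrow}V\cong V^\vee\stackrel{\phi^\vee}{\longrightarrow}\widehat F^\vee
\]
therefore has image isomorphic to $V'$. By \eqref{lef}, it is the completion of a map $F\to F^\vee$ on $X$. Let $\B'$ be the double dual of the image of that map. It is a vector bundle, and its completion is $V$, because completion is exact and commutes with duals.

By \eqref{lef}, the product and unit of $V$ extend to an associative algebra structure on $\B'$. The map $\B'\otimes\B'^{\mathrm{op}}\to\End\B'$ is an isomorphism along $C$. The zero divisor of its determinant misses the ample divisor $D$, so it is empty, and $\B'$ is Azumaya. Finally, $\B'$ is trivial on every exceptional curve, and is therefore the pullback of $\B=b_*\B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{orbits}]
(1) Let $E,E'\in\M^\mu$ with $\chi_E=\chi_{E'}$. By Lemmas \ref{irreducible} and \ref{separate}, $\widehat E\cong\widehat{E'}$. By \eqref{lef}, this isomorphism and its inverse extend to $X$, so $E\cong E'$. The same two lemmas and the injection in \eqref{lef} show that the $d\rho(f)$ span the cotangent space of $\M^\mu$ at $E$. Hence the differential of $E\mapsto\chi_E$ is injective, and the Hamiltonian vector fields of the $\rho(f)$ span the tangent space. By Theorem \ref{main}, these are sent to the functionals $\chi_E(\{f,\cdot\})$, which make up $\g\cdot\chi_E$.

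(2) By \eqref{formula} and Lemma \ref{separate}, the form $\chi_\E(\{\cdot,\cdot\})$ has the same rank as $\delta$. Now apply Proposition \ref{kronecker}.
\end{proof}

For a fixed moduli space, the insertions can be avoided by taking a larger curve. Let $(S,L)$ be a very general polarized K3 surface of degree at least four. By a theorem of Chen \cite{Ch}, each linear system $|nL|$ contains an irreducible nodal rational curve.

\begin{cor}\label{plain}
Fix $r\geq2$ and $c$ such that $M_v$, $v=(r,0,r-c)$, contains a slope stable bundle. If $C_0\in|nL|$ is an irreducible nodal rational curve and $n\gg0$, then the functions $W_\alpha$, $\alpha\in\hat\pi$, separate the points of $\M^\mu\cap M_v$, and generate the function field of $M_v$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.1]{Fe}, a slope stable bundle remains stable on every irreducible curve in $|nL|$, singular or not, once $n$ exceeds a bound depending on its rank and Chern classes. So the holonomy representation of each $E\in\M^\mu\cap M_v$ is irreducible. As $C_0$ is nodal, this representation determines $E|_{C_0}$. Two bundles $E,E'$ with the same Wilson loops thus have isomorphic restrictions to $C_0$.

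By boundedness, we may take $n$ so large that $H^1(S,E^\vee\otimes E'(-C_0))=0$ for all such pairs. The isomorphism then lifts to a nonzero map $E\to E'$, which is an isomorphism by stability. Finally, a slope stable bundle in $M_v$ has $h^0=h^2=0$, so $c\geq2r$ by Riemann-Roch. By Proposition \ref{dense}, $\M^\mu\cap M_v$ is dense in $M_v$. Finitely many $W_\alpha$ suffice to separate its points, and an injective morphism of complex varieties is birational onto its image.
\end{proof}

\section{Poisson generalization}\label{poisson}

The computation of Section \ref{comparison} takes place on a reduced curve, and needs neither ampleness nor negative self-intersections. Let now $X$ be any smooth projective surface with a Poisson bivector $\pi$. The cotangent space to the moduli space of stable bundles at $E$ is $H^1(X,\End E\otimes\omega_X)$. The Poisson structure of Bottacin \cite{Bo} is the map from this space to $H^1(X,\End E)$ given by multiplication with $\pi$.

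\begin{thm}
Let $C\subset X$ be a simple normal crossing curve with rational components, and let $\alpha,\beta$ be loops in $C$ with no component in common. On the stable bundles which are trivial on the components of $C$, and with the normalization used above,
\[
\{W_\alpha,W_\beta\}=\sum_{p\in\alpha\cap\beta}\pi_p\Big(\frac{dz}{z},\frac{dw}{w}\Big)\,W_{\alpha_p\beta_p},
\]
where each covector is taken to vanish on the other branch at $p$.
\end{thm}

\begin{proof}
The description of $H^1(C,\End E)$ by gluing data uses only $H^1(\PP^1,\OO)=0$. So $dW_\alpha$ is again the coboundary of the section $\eta_\alpha$ in \eqref{eta}. The Hamiltonian vector field of $W_\alpha$ is then the coboundary of the polar part $\pi\eta_\alpha$. The residue computation in the proof of Theorem \ref{goldman} applies to it, with $\pi$ in place of $1/\Omega$.
\end{proof}

\begin{exam}
On $\PP^2$, a cubic form $F$ defines the Poisson structure inverse to the $2$-form $\det(P,\cdot,\cdot)/F(P)$, and polygons are loops. Consider sides from $a$ to $b$ and from $c$ to $d$, and write $[abc]$ for the determinant of three vectors. The sides meet at $P=[acd]\,b-[bcd]\,a=[abd]\,c-[abc]\,d$. There $z\partial_z=[acd]\,b$ and $w\partial_w=-[abc]\,d$. The weight of this crossing in the bracket of two polygons is therefore
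\[
\frac{F(P)}{[abc]\,[abd]\,[acd]\,[bcd]}.
\]
\end{exam}

\end{document}
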